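# Finite-momentum polaron formed in a doped chiral parabolic system beyond the ladder approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one impurity of mass $M$ in a chiral parabolic band, coupled to a three-dimensional Fermi sea by a contact interaction with a momentum cutoff. All particle-hole excitations are kept, in the thermodynamic limit. For every coupling $g\neq0$ we prove a sharp many-body inequality: at large impurity momentum, chirality costs an energy $K$ times the trace of the quantum metric. The constant $K$ is given explicitly by the static $T$-matrix. The energy of a heavy chiral polaron is therefore $E_\infty+\sqrt{2\kappa K/M}+O(M^{-2/3}\ln M)$, where $E_\infty$ is the static energy and $\kappa$ is a number fixed by the spinor. The nonchiral polaron approaches $E_\infty$ as $1/M$, up to logarithms. The chiral impurity does not come to rest: its momentum concentrates on a sphere or ring of radius $(2\kappa KM)^{1/4}$. We also solve the limit $g\to0$ at fixed $g^2M$, where we justify the single particle-hole ansatz and locate the onset of the finite-momentum state.

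*Keywords:* Fermi polaron; Chiral system; Quantum metric; $T$-matrix; Effective mass; Ladder approximation

## 1. Introduction

Fermi polarons are studied in both atomic gases and doped semiconductors [1]. The usual tools are the single particle-hole ansatz, which is equivalent to the non-self-consistent ladder approximation [2], and diagrammatic Monte Carlo [3]. Stability and spectral properties have also been treated rigorously [4]. Much less is known when the impurity belongs to a chiral band, so that every collision carries a spinor overlap.

Wu [5] treated such an impurity within the ladder approximation. The chiral self-energy was found to depart from the nonchiral one at small momentum. This was interpreted as an instability, with an induced mass that may be negative, and the chiral effect was found to disappear at large momentum. The calculation has no error estimate and does not determine the state to which the instability leads.

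For a heavy *nonchiral* impurity the picture is now detailed. The static limit has Fumi's energy [6] and shows the orthogonality catastrophe [7]. The mass-gap theory [8] and recent high-order Monte Carlo calculations [9] find that this energy is approached as $M^{-1}\ln M$.

For an impurity with band geometry, the closest work is that of Pimenov [10]. He notes that a flat impurity band with form factors is no longer a one-body problem, and obtains diagrammatically the leading quantum-metric correction to the edge exponents. The idea that the metric generates a dispersion is known from Hartree-Fock theory of flat bands [11], from two-body bound states [12] and from the Darwin term of excitons [13]. I know of no earlier result that controls this effect for a polaron at arbitrary coupling.

This paper gives such a result, for attraction and repulsion alike. The chiral effect decays only as the inverse square of the momentum. For a heavy impurity this tail determines both the energy and the momentum of the ground state.

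Sec. 2 defines the model. Sec. 3 contains the main inequality, and Sec. 4 derives from it the energy, momentum and threshold spectral weight of the heavy polaron. Sec. 5 treats weak coupling. Appendices A, B and C contain the static problem, the variational upper bound and the error estimate for the single particle-hole ansatz.

## 2. Theories

We set $\hbar=1$. The impurity has dispersion $p^2/2M$ and a spinor $u(p)$ with projector

$$\Pi(p)=|u(p)\rangle\langle u(p)|=\tfrac12\,[1+\mathbf d(p)\cdot\boldsymbol\tau],\tag{1}$$

where $\boldsymbol\tau$ are the Pauli matrices. We consider two bands, with $\phi$ the azimuth of $p$.

| Band | $\mathbf d(p)$ | $r(p)$ | $\kappa$ |
|---|---|---|---|
| winding | $(\cos2\phi,\sin2\phi,0)$ | $(p_x^2+p_y^2)^{1/2}$ | $1$ |
| helicity | $p/\lvert p\rvert$ | $\lvert p\rvert$ | $1/2$ |

On the singular set $r=0$ we give $\mathbf d$ any unit value. Elsewhere,

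$$|\partial^\alpha\Pi|\le C_\alpha r^{-|\alpha|},\qquad \sum_j(\partial_j\Pi)^2=\frac{\kappa}{r^2}.\tag{2}$$

Thus $\kappa/r^2$ is the trace of the quantum metric. The winding band has overlap $\langle u(p')|u(p)\rangle=\cos(\phi-\phi')$, which is the intraband form factor of Ref. [5]. As in the form factor evaluated there, the majority overlap is one.

The majority fermions have one-body space $\mathfrak h=L^2(|k|\le\Lambda)$ with $\Lambda>k_F$. Their one-body energy $h$ is multiplication by $\epsilon_k=(k^2-k_F^2)/2m$. Let $\mathcal F$ be the Fock space of particles and holes over the infinite Fermi sea $|0\rangle$. Denote by $N$, $H_b$ and $P_b$ the number, energy and momentum of these excitations. Write

$$c^+_k=c_k,\qquad c^-_k=c_k^\dagger,\qquad c^\pm(f)=\int \overline{f(k)}\,c_k^\pm\,d^3k ,$$

so that $\|c^\pm(f)\|=\|f\|$.

In the frame of the impurity [14], the contact interaction is the bounded operator $W=g\,c^-(v)c^+(v)$, where $v(k)=(2\pi)^{-3/2}$. At total momentum $P$ the impurity momentum is $p=P-P_b$, and

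$$H(P)=\Pi(p)\Big[\frac{p^2}{2M}+H_b+W\Big]\Pi(p).\tag{3}$$

This operator acts on the *band states*, the vectors $\Phi=\Pi(p)\Phi$ in $\mathbb C^2\otimes\mathcal F$. The polaron energy at fixed chemical potential is

$$E(M)=\inf_P\ \inf\operatorname{spec}H(P).$$

The nonchiral model has constant $\Pi$. Momentum conservation gives, for any function $f$,

$$c_k^\pm f(p)=f(p\mp k)\,c_k^\pm.\tag{4}$$

Estimates are written in units $k_F=m=1$. Constants $C,c>0$ may depend on $g$ and $\Lambda$, but never on $M$, $P$ or the state. It suffices to prove lower bounds for states with bounded $N$, which form a core. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

## 3. Static $T$-matrix and the geometric self-energy

An immobile nonchiral impurity is described by $h_g=h+g|v\rangle\langle v|$. Its $T$-matrix is

$$T(z)=\frac g{1+gF(z)},\qquad F(z)=\int\frac{\rho(x)\,dx}{x-z},\qquad \rho(x)=\frac m{2\pi^2}\sqrt{k_F^2+2mx},$$

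where $x$ runs over the spectrum of $h$. Let $\mu_g$ be the spectral measure of $h_g$ in $v$. Its Stieltjes transform is $F/(1+gF)$. It therefore has density $\rho\,|T(x+i0)|^2/g^2$ in the band, together with a possible bound state.

The operator $h_g$ differs from $h$ only on radial functions. Hence its spectral measure in $k_jv$ is $d\nu=\frac13(k_F^2+2mx)\rho\,dx$. Both measures have bounded, positive densities near $x=0$. Define

$$E_\infty=\frac{g\|v\|^2}2-\frac1\pi\int_0^\infty\ln|1+gF(i\eta)|\,d\eta,\tag{5}$$

$$K=g^2\iint_{xy<0}\frac{d\mu_g(x)\,d\nu(y)}{|x|+|y|}.\tag{6}$$

Eq. (5) is Fumi's energy, the bottom of the spectrum of $H_b+W$ (Appendices A and B). For $g\ne0$ we have $0<K<\infty$. Put

$$H_s=H_b+W-E_\infty,\qquad \mathcal E=\langle\Phi,H_s\Phi\rangle .$$

**Theorem 1.** *Let $g\neq0$. There are constants $C$ and $R_0$ such that, for every $P$, every band state $\Phi$ and every $R\ge R_0$,*

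$$\langle\Phi,(1+r(p)^2)^{-1}\Phi\rangle\le C\,\mathcal E,\tag{7}$$

$$\Big\langle\Phi,\frac{\kappa K}{r(p)^2}\,\mathbb 1(r(p)\ge R)\,\Phi\Big\rangle\le\Big(1+C\frac{\ln R}R\Big)\mathcal E.\tag{8}$$

*The constant $\kappa K$ is optimal. If $|P|=r(P)=R\ge R_0$, there is a normalized band state with*

$$\mathcal E\le\frac{\kappa K}{R^2}+C\frac{\ln^3R}{R^3},\qquad \langle p^2\rangle\le R^2+C\ln^2R.\tag{9}$$

We prove (7) and (8) in this section and (9) in Appendix B.

### 3.1 The energy as a sum of squares

Let

$$\Gamma_\pm=\mathbb 1(\pm h_g>0),\qquad S_\pm=|h_g|^{1/2}\Gamma_\pm,\qquad h_\pm=\max(\pm h,0).$$

These operators are real, and $\Gamma_++\Gamma_-=1$. Appendix A shows that $B_\pm=S_\pm^2-h_\pm$ is trace class and that $E_\infty=-\operatorname{Tr}B_-$.

Fix a real orthonormal basis $e_n$ of $\mathfrak h$. For a one-body operator $O$ set

$$\mathsf c^\pm[O]\Phi=\sum_n e_n\otimes c^\pm(O^\dagger e_n)\Phi .$$

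This is $O$ applied to the variable $k$ of $c_k^\pm\Phi$. Since $B_+-B_-=g|v\rangle\langle v|$, the anticommutation relations give, for any state,

$$\mathcal E=\|\mathsf c^+[S_+]\Phi\|^2+\|\mathsf c^-[S_-]\Phi\|^2.\tag{10}$$

We need four estimates. Let $\theta\ge0$ be a bounded function of $r(p)$, and put $\theta^*(r)=\sup_{|r'-r|\le2\Lambda}\theta(r')$.

*Weights.* Divide the $r$-axis into intervals of length $\Lambda$. By (4), $c^\pm(f)$ connects only equal or adjacent intervals. Therefore

$$\|\theta c^\pm(f)\Phi\|\le2\|f\|\,\|\theta^*\Phi\|,\qquad \|\theta\,\mathsf c^\pm[O]\Phi\|\le2\|O\|_2\|\theta^*\Phi\|.\tag{11}$$

In particular $\|\theta\,\mathsf c^\pm[O]\Phi\|^2=\operatorname{Tr}(ODO^\dagger)$ for an operator $D$ with $0\le D\le4\|\theta^*\Phi\|^2$.

*Multipliers.* If $|\psi(k)|\le1$, then $\bar\psi S_\pm^2\psi\le S_\pm^2-B_\pm+\bar\psi B_\pm\psi$. Taking the trace against $D$ gives

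$$\|\theta\,\mathsf c^\pm[S_\pm\psi]\Phi\|\le\|\theta\|_\infty\mathcal E^{1/2}+C\|\theta^*\Phi\|.\tag{12}$$

*Soft modes.* Suppose that

$$\|O\,\mathbb 1(|h_g|\le t)\|_2^2\le Ct\ln(2+1/t)\quad\text{for all }t>0.\tag{13}$$

Split $O\Gamma_\pm$ at $|h_g|=R^{-2}$, where $R\ge2$. The low-energy part is bounded by (11). The high-energy part has the form $O'S_\pm$, and summing (13) over dyadic shells gives $\|O'\|\le\|O'\|_2\le C\ln R$. By (10),

$$\|\theta\,\mathsf c^\pm[O\Gamma_\pm]\Phi\|\le C\ln R\,\big(\|\theta\|_\infty\mathcal E^{1/2}+R^{-1}\|\theta^*\Phi\|\big).\tag{14}$$

*Commutators.* We have $[h_g,k_j]=g(|v\rangle\langle k_jv|-|k_jv\rangle\langle v|)$, and the two terms act between different angular sectors. In the spectral representation of $h_g$, the squared kernel of this commutator is therefore the measure

$$g^2\,[\,d\mu_g(x)\,d\nu(y)+d\nu(x)\,d\mu_g(y)\,].$$

The kernel of $J_j^\pm=[S_\pm,k_j]$ is that of $[h_g,k_j]$ multiplied by the divided difference of $\sqrt{\max(\pm x,0)}$. The square of this divided difference is at most $1/(|x|+|y|)$. Hence $J_j^\pm$ is Hilbert-Schmidt and satisfies (13).

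Put $O_j^\pm=J_j^\pm\Gamma_\mp$. Rotation invariance and the same kernel formula give

$$\operatorname{Tr}\big(O_j^\pm O_l^{\pm\dagger}\big)=\delta_{jl}K_\pm,\qquad K_++K_-=K.\tag{15}$$

### 3.2 Proof of (7)

Let $w=(1+r(p)^2)^{-1/2}$, and note that $w^*\le Cw$. The idea is that the static cloud contains only $s$-wave excitations, whereas the spinor forces every excitation to depend on direction.

An overbar now denotes the average over the direction of $k$. Since $h_g=h$ outside the radial sector, (10) implies

$$\mathcal E\ge\sum_\pm\int_{\pm\epsilon_k>0}|\epsilon_k|\;\big\|c_k^\pm\Phi-\overline{c_k^\pm\Phi}\big\|^2\,d^3k.\tag{16}$$

By (4), the vector $\Theta(k)=c_k^\pm\Phi$ satisfies $\Theta(k)=\Pi(p\mp k)\Theta(k)$. Work at fixed $|k|$ and at a fixed spectral value of $p$. Let $\bar\Pi$ and $\bar{\mathbf d}$ be the averages of $\Pi(p\mp k)$ and $\mathbf d(p\mp k)$. The Cauchy-Schwarz inequality gives

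$$\|\bar\Theta\|^2=\overline{\langle\Pi\bar\Theta,\Theta\rangle}\le\|\bar\Pi\|^{1/2}\,\|\bar\Theta\|\,\big(\overline{\|\Theta\|^2}\big)^{1/2}.$$

Because $\|\bar\Pi\|=(1+|\bar{\mathbf d}|)/2$, it follows that

$$\overline{\|\Theta-\bar\Theta\|^2}\ge\Delta\;\overline{\|\Theta\|^2},\qquad \Delta=\tfrac12(1-|\bar{\mathbf d}|).$$

By symmetry and homogeneity, $\Delta$ depends only on $t=r(p)/|k|$. It is continuous on $[0,\infty)$. It is positive because $\mathbf d$ is not constant on any sphere. A Taylor expansion using (2) shows that $t^2\Delta\to\kappa/3$ as $t\to\infty$. Thus $\Delta\ge c\,k^2w^2$, and (16) becomes

$$\sum_\pm\int_{\pm\epsilon_k>0}k^2|\epsilon_k|\,\|w\,c_k^\pm\Phi\|^2\,d^3k\le C\mathcal E.\tag{17}$$

Next we use that the static cloud is not empty. The operator $X=\Gamma_+\mathbb 1(h<0)$ is nonzero, since

$$h_gX-Xh=g\,|\Gamma_+v\rangle\langle\mathbb 1(h<0)v|\ne0.$$

So we can fix a real function $f=S_+\varphi$ whose part $f_h$ inside the Fermi sphere is nonzero. Put $f_p=f-f_h$. The anticommutation relations give

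$$\|f_h\|^2\Phi=c^-(f_h)c^+(f)\Phi-c^-(f_h)c^+(f_p)\Phi+c^+(f_h)c^-(f_h)\Phi.$$

By (10), $\|c^+(f)\Phi\|\le\|\varphi\|\mathcal E^{1/2}$. Multiplying by $w$ and using (11), we get

$$\|w\Phi\|\le C\big(\mathcal E^{1/2}+\|wc^+(f_p)\Phi\|+\|wc^-(f_h)\Phi\|\big).$$

Split $f_p$ and $f_h$ according to whether $k^2|\epsilon_k|\ge\delta$. The parts where this holds contribute at most $C_\delta\mathcal E^{1/2}$, by (17) and Cauchy-Schwarz. The other parts contribute at most $C\|f\,\mathbb 1(k^2|\epsilon_k|<\delta)\|\,\|w\Phi\|$, by (11). For small $\delta$ this is absorbed in the left side, which proves (7). ∎

### 3.3 Proof of (8)

Take $R\ge16\Lambda$. Let $\zeta$ be a fixed smooth function of $r/R$ with values in $[0,1]$, equal to $0$ for $r\le R/2$ and to $1$ for $r\ge R$. Define

$$Y_j=\zeta\,(1-\Pi)\,\partial_j\Pi,\qquad \theta_n=r^{-n}\,\mathbb 1(r\ge R/4)\quad(n=1,2).$$

Then $|Y_j|\le C\theta_1$ and $\|\theta_n\|_\infty\le CR^{-n}$. By (7), $\|\theta_n^*\Phi\|\le CR^{1-n}\mathcal E^{1/2}$. We write $\Psi\approx\Psi'$ when

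$$\|\Psi-\Psi'\|\le CR^{-1}\ln R\;\mathcal E^{1/2}.$$

Suppose that a matrix function $U(p,k)$ and its first four $k$-derivatives are bounded by $C\theta_2(p)$ for $|k|\le2\Lambda$. Cut it off smoothly outside $|k|\le\Lambda$ and expand it in a Fourier series in $k$:

$$U(p,k)=\sum_{\ell\in\mathbb Z^3}U_\ell(p)\,\psi_\ell(k),\qquad |\psi_\ell|=1,\qquad |U_\ell|\le C(1+|\ell|)^{-4}\theta_2.$$

The coefficients are summable. So (11) and (12) give

$$\sum_\ell U_\ell(p)\,\mathsf c^\pm[O\psi_\ell]\Phi\approx0\tag{18}$$

both for $O=S_\pm$ and for any fixed Hilbert-Schmidt operator $O$.

*Step 1.* Use $\Phi=\Pi\Phi$ and (4). Apply (18) to

$$U=\zeta(p)\,(1-\Pi(p))\,[\,\Pi(p\mp k)-\Pi(p)\pm k\cdot\nabla\Pi(p)\,],$$

which satisfies the hypothesis by (2). We obtain

$$\zeta(1-\Pi)\,\mathsf c^\pm[S_\pm]\Phi\approx\mp\sum_jY_j\,\mathsf c^\pm[S_\pm k_j]\Phi.\tag{19}$$

*Step 2.* Decompose $S_\pm k_j=k_jS_\pm+J_j^\pm\Gamma_\pm+O_j^\pm$. In (19), the first term is $\approx0$ by (10) and $\|Y_j\|_\infty\le C/R$. The second is $\approx0$ by (14).

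In the third term we move $Y_j$ to the right, using (18) with $U=Y_j(p\mp k)-Y_j(p)$. With $\Phi_j=Y_j\Phi$, the result is

$$\zeta(1-\Pi)\,\mathsf c^\pm[S_\pm]\Phi\approx\mp\sum_j\mathsf c^\pm[O_j^\pm]\Phi_j.\tag{20}$$

*Step 3.* The anticommutation relations and (15) give the identity

$$\Big\|\sum_j\mathsf c^\pm[O_j^\pm]\Phi_j\Big\|^2=K_\pm\sum_j\|\Phi_j\|^2-\sum_{j,l}\big\langle\mathsf c^\mp[O_l^\pm]\Phi_j,\ \mathsf c^\mp[O_j^\pm]\Phi_l\big\rangle.\tag{21}$$

Every vector in the last sum is small. Indeed, by (18) and then (14),

$$\mathsf c^\mp[O_l^\pm]\Phi_j\approx Y_j\,\mathsf c^\mp[J_l^\pm\Gamma_\mp]\Phi\approx0.$$

Also $(1-\Pi)(\partial_j\Pi)\Phi=(\partial_j\Pi)\Phi$, so (2) gives $\sum_j\|\Phi_j\|^2=\kappa\|\zeta r^{-1}\Phi\|^2$.

Since $\|\zeta(1-\Pi)\|\le1$, Eqs. (20) and (21) imply

$$\sqrt{\kappa K_\pm}\,\|\zeta r^{-1}\Phi\|\le\|\mathsf c^\pm[S_\pm]\Phi\|+CR^{-1}\ln R\;\mathcal E^{1/2}.$$

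Square, add the two signs, and use (10) and (15). This proves (8). ∎

## 4. Polaron energy and related quantities in the heavy-mass limit

Theorem 1 shows that a chiral impurity at large momentum has the effective band

$$E_\infty+\frac{p^2}{2M}+\frac{\kappa K}{r(p)^2}.$$

Its minimum lies on the set $|p|=r(p)=p_0$ and exceeds $E_\infty$ by $e_0$, where

$$p_0=(2\kappa KM)^{1/4},\qquad e_0=\sqrt{2\kappa K/M}.$$

This set is a sphere for the helicity band and an equatorial ring for the winding band.

**Theorem 2.** *For every fixed $g\ne0$, as $M\to\infty$,*

$$E(M)=E_\infty+\sqrt{\frac{2\kappa K}M}+O(M^{-2/3}\ln M).\tag{22}$$

*In any normalized band states of energy $E(M)+o(M^{-1/2})$, the distance of $p/p_0$ from the set $\{|q|=r(q)=1\}$ tends to zero in probability. The nonchiral energy instead satisfies $0\le E(M)-E_\infty\le CM^{-1}\ln^2M$.*

*Proof.* Eq. (9) with $R=p_0$ gives the upper bound in (22), with error $O(M^{-3/4}\ln^3M)$.

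For the lower bound take $R=M^{1/6}$ and $\delta=2C\ln R/R$, with $C$ as in Theorem 1. Multiplied by $1-\delta$, the right side of (8) is at most $(1-\delta/2)\mathcal E$. Apply (7) to the remaining $\delta\mathcal E/2$. As forms on band states,

$$H(P)-E_\infty\ge\frac{p^2}{2M}+(1-\delta)\frac{\kappa K}{r^2}\,\mathbb 1(r\ge R)+\frac{\ln M}{12\sqrt M}\,\mathbb 1(r<R).$$

For large $M$, the right side exceeds $2e_0$ where $r<R$. Where $r\ge R$ it is at least

$$(1-\delta)\,e_0\Big[1+\frac{p^2-r^2}{2p_0^2}+\frac12\Big(\frac r{p_0}-\frac{p_0}r\Big)^2\Big].$$

This proves (22). The last two terms in the bracket are nonnegative and vanish together only on $|p|=r=p_0$, so Markov's inequality gives the concentration.

In the nonchiral model, use the state $\Xi$ of Appendix B with $P=0$ and $\sigma=M^{-2}$. Eq. (B2) and $|P_b|\le\Lambda N$ give the stated bound. ∎

Chirality thus changes the exponent of the recoil energy from $1$ to $1/2$. It also removes spectral weight from the threshold. Let $\mathcal A(P,\omega)$ be the spectral measure of $H(P)$ in the bare state $\Phi_0=u(P)\otimes|0\rangle$.

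**Corollary.** *For $g\neq0$, all sufficiently large $M$ including $M=\infty$, and all $\omega\ge0$,*

$$\int_{(-\infty,\,E(M)+\omega]}\mathcal A(P,\omega')\,d\omega'\le C\,(1+r(P)^2)\,(\omega+M^{-1/2}).\tag{23}$$

*Proof.* Let $\Psi=\mathbb 1(H(P)\le E(M)+\omega)\Phi_0$. The left side of (23) is $z=\|\Psi\|^2=\langle\Phi_0,\Psi\rangle$. Since $\Phi_0$ is an eigenvector of $p$, Eq. (7) gives

$$z^2\le(1+r(P)^2)\|w\Psi\|^2\le C(1+r(P)^2)\,(E(M)-E_\infty+\omega)\,z.$$

Now use (22), or (9) if $M=\infty$. ∎

A static nonchiral impurity has integrated weight proportional to $\omega^{(\delta_F/\pi)^2}$, where $\delta_F$ is the Fermi-level phase shift [7]. By (23), this edge singularity is absent at the true threshold of the chiral model. The bound is informative only for $\omega\lesssim r(P)^{-2}$, so it leaves room for the power laws of Ref. [10] at higher energies.

## 5. Self-energy and effective mass at weak coupling

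We now follow the polaron as it leaves $p=0$. This happens when the second-order self-energy competes with the kinetic energy, so we fix $\lambda=g^2M$ and let $g\to0$. In this section and in Appendix C, constants are independent of $g$. Put $n_0=k_F^3/6\pi^2$ and

$$\chi(Q)=\int\frac{d^3q}{(2\pi)^6}\,\frac{\mathbb 1(|q|<k_F<|q+Q|<\Lambda)}{\epsilon_{q+Q}-\epsilon_q},$$

$$\Sigma(P)=-\frac12\int\chi(Q)\,[1+\mathbf d(P)\cdot\mathbf d(P-Q)]\,d^3Q,\qquad e_\lambda(P)=\frac{P^2}{2\lambda}+\Sigma(P).\tag{24}$$

The function $\chi$ is radial, bounded and compactly supported.

**Theorem 3.** *Fix $\lambda>0$ and let $M=\lambda/g^2$. As $g\to0$,*

$$E(M)=gn_0+g^2\min_Pe_\lambda(P)+O(|g|^{9/4}).\tag{25}$$

*The single particle-hole ansatz gives the same energy to this accuracy. In states of energy $E(M)+o(g^2)$, the impurity momentum concentrates on the minimizers of $e_\lambda$.*

*(i) For the helicity band, the minimizers form a sphere of nonzero radius for every $\lambda>0$.*

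*(ii) For the winding band there is a threshold $0<\lambda_c<\infty$. The only minimizer is $P=0$ if $\lambda<\lambda_c$, and the minimizers form rings of nonzero radius in the plane $P_z=0$ if $\lambda>\lambda_c$. As $\Lambda\to\infty$,*

$$\lambda_c\to\frac{128\pi^2}{mk_F^2}.\tag{26}$$

Appendix C proves the statements about the many-body problem. Here we analyze $e_\lambda$.

*Helicity band.* The angular average of $|P-Q|$ is $|Q|+P^2/3|Q|$ for $|P|<|Q|$, and symmetrically otherwise. Its derivative in $|P|$ is the average of $\mathbf d(P)\cdot\mathbf d(P-Q)$. Therefore

$$\Sigma(P)-\Sigma(0)=-\frac12\int\chi(Q)\,s\Big(\frac{|P|}{|Q|}\Big)d^3Q,\qquad s(t)=\begin{cases}2t/3,&t\le1,\\ 1-1/(3t^2),&t\ge1.\end{cases}$$

The function $s$ is concave, so $e_\lambda$ is strictly convex in $|P|$. Its slope at the origin is $-\frac13\int\chi(Q)|Q|^{-1}d^3Q<0$. This proves (i).

*Winding band.* Represent the transverse momenta by complex numbers and let $z=Q_\perp/P_\perp$. Then

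$$\mathbf d(P)\cdot\mathbf d(P-Q)=\operatorname{Re}\frac{1-z}{1-\bar z}.$$

Expanding in a geometric series, the azimuthal average is $1-|z|^2$ for $|z|<1$ and $0$ for $|z|>1$. With $r=r(P)$,

$$e_\lambda(P)-e_\lambda(0)=\frac{P_z^2}{2\lambda}+\frac{r^2}2\Big[\frac1\lambda-I(r)\Big],\qquad I(r)=\frac1{r^2}\int\chi(Q)\Big(1-\frac{|Q_\perp|^2}{r^2}\Big)_+d^3Q.\tag{27}$$

The function $I$ is positive and bounded, so the threshold is $\lambda_c=1/\sup_rI(r)$.

As $\Lambda\to\infty$, $\chi$ increases to

$$\chi_\infty(Q)=\frac{mk_F}{32\pi^5}\,\mathcal L\Big(\frac{|Q|}{2k_F}\Big),\qquad \mathcal L(x)=\int_0^1\frac t{2x}\ln\Big|\frac{t+x}{t-x}\Big|\,dt.$$

The Lindhard function $\mathcal L$ is decreasing, and $\int_0^\infty\mathcal L\,dx=\pi^2/8$. For $\chi_\infty$ the supremum of $I$ is therefore reached as $r\to0$, and it equals

$$\frac\pi2\int_{-\infty}^\infty\chi_\infty(0,0,Q_z)\,dQ_z=\frac{mk_F^2}{128\pi^2}.$$

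Monotone convergence gives (26) and completes (ii).

In terms of the Born scattering length $a_s=mg/2\pi$, Eq. (26) reads

$$\frac Mm\,(k_Fa_s)^2=32 .$$

Here $g\to0$ is taken before $\Lambda\to\infty$. In this limit the band (27) has transverse mass $M/(1-\lambda/\lambda_c)$ at the origin, which diverges at the threshold and is negative beyond it. The self-energy (24) itself stays bounded. The low-momentum instability suggested in Ref. [5] is thus, in this regime, a displacement of the band minimum.

As a check, for large $r(P)$ both bands give

$$\Sigma(P)=-\int\chi\,d^3Q+\frac{\kappa}{3r^2}\int Q^2\chi\,d^3Q.$$

The last term is $\kappa K/(g^2r^2)$ with $K$ evaluated from (6) at lowest order.

## 6. Summary

For a band-projected chiral impurity, the quantum metric acts as a repulsive potential in momentum space. Its exact strength at every coupling is the constant $K$ of Eq. (6). A heavy polaron consequently has recoil energy $\sqrt{2\kappa K/M}$ and momentum $(2\kappa KM)^{1/4}$, and its threshold spectral weight obeys (23). At weak coupling and fixed $g^2M$, the helicity polaron always has nonzero momentum, while the winding polaron acquires it beyond an explicit threshold.

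The results assume zero temperature, a finite cutoff, strict projection on one impurity band and trivial majority form factors. I have not proved that a quasiparticle pole with positive residue exists at the displaced minimum. The limit $g\to0$ at fixed mass also remains open.

## Appendix A: The static impurity

Let $G=(h-i\eta)^{-1}$. We use the rank-one resolvent formula and the identity $|x|=\frac2\pi\int_0^\infty x^2(x^2+\eta^2)^{-1}d\eta$. They give

$$|h_g|-|h|=\frac2\pi\int_0^\infty\eta\,\operatorname{Im}\frac{g\,G|v\rangle\langle v|G}{1+gF(i\eta)}\,d\eta.\tag{A1}$$

Since $|1+gF|\ge|g|\operatorname{Im}F=|g|\eta\|Gv\|^2$, the integrand has trace norm at most $1$. At large $\eta$ the leading term of the fraction is the self-adjoint operator $-g|v\rangle\langle v|/\eta^2$, so the integrand is $O(\eta^{-2})$ in trace norm. Hence

$$B_\pm=\tfrac12\big(|h_g|-|h|\pm g|v\rangle\langle v|\big)$$

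is trace class. The trace of the integrand is $-\eta\,\partial_\eta\ln|1+gF(i\eta)|$. Integration by parts shows that $-\operatorname{Tr}B_-$ equals (5).

The trace-class bounds and the identity (10) also hold with $v$ replaced by $v_\sigma=\mathbb 1(|h|>\sigma)v$. Denote the corresponding quantities by $W_\sigma$, $F_\sigma$, $h_g^\sigma$, $\mu_g^\sigma$, $B_\pm^\sigma$ and $E_\sigma=-\operatorname{Tr}B_-^\sigma$. The bounds on (A1) are uniform in $\sigma$, so $E_\sigma\to E_\infty$ as $\sigma\to0$ by dominated convergence.

## Appendix B: Variational state with arbitrarily many pairs

Let $\gamma_0=\mathbb 1(h<0)$ and $\gamma_\sigma=\mathbb 1(h_g^\sigma<0)$, with $\sigma$ small. For $\sigma\le t\le t_0$, where $t_0$ is a small constant, we have $\operatorname{Im}F_\sigma(it)\ge c$. Therefore

$$\mu_g^\sigma([-t,t])\le2t\,\operatorname{Im}\frac{F_\sigma(it)}{1+gF_\sigma(it)}\le\frac{2t}{g^2\operatorname{Im}F_\sigma(it)}\le Ct.$$

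The two projectors agree on the subspace $|h|\le\sigma$. On its complement, $X=\gamma_\sigma(1-\gamma_0)$ solves

$$h_g^\sigma X-Xh=g\,\gamma_\sigma|v_\sigma\rangle\langle v_\sigma|(1-\gamma_0),$$

and $(1-\gamma_\sigma)\gamma_0$ solves the analogous equation. Dividing the kernels by the energy difference gives

$$\|\gamma_\sigma-\gamma_0\|_2^2\le g^2\iint_{|y|>\sigma}\frac{d\mu_g^\sigma(x)\,\rho(y)\,dy}{(|x|+|y|)^2}\le C\int\frac{d\mu_g^\sigma(x)}{|x|+\sigma}\le C\ln\frac1\sigma.\tag{B1}$$

We use the following standard fact [15]. If a projector $\gamma$ differs from $\gamma_0$ by a Hilbert-Schmidt operator, the Slater state with density matrix $\gamma$ is a unit vector in $\mathcal F$. In that state $N$ is a constant plus twice a sum of independent Bernoulli variables, and $\langle N\rangle=\|\gamma-\gamma_0\|_2^2$.

Let $\Xi$ be this vector for $\gamma_\sigma$. It is rotation invariant, and by (10) it is a ground state of $H_b+W_\sigma$ with energy $E_\sigma$. Now $\|W-W_\sigma\|\le C\sigma^{1/2}$ and $E_\sigma\to E_\infty$. It follows that $E_\infty$ is the bottom of the spectrum of $H_b+W$, and that $|E_\sigma-E_\infty|\le C\sigma^{1/2}$. Together with (B1),

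$$\|H_s\Xi\|\le C\sigma^{1/2},\qquad \langle\Xi,N^n\Xi\rangle\le C_n\ln^n(1/\sigma).\tag{B2}$$

To prove (9), take $\sigma=R^{-8}$, $L=\ln R$, $u=u(P)$ and $\Phi=\Pi(p)(u\otimes\Xi)$. For all $q$,

$$\Pi(P-q)=\Pi(P)-q\cdot\nabla\Pi(P)+\mathcal R(q),\qquad |\mathcal R(q)|\le Cq^2/R^2.$$

For $|q|\le R/2$ this is Taylor's formula, and otherwise it follows from boundedness. Since $H_s\le C(1+N)$ and $|P_b|\le\Lambda N$, Eq. (B2) gives

$$\|H_s^{1/2}\Phi\|\le\Big\|H_s^{1/2}\sum_j\partial_j\Pi(P)\,u\otimes P_{b,j}\Xi\Big\|+CL^{5/2}R^{-2}.$$

By rotation invariance and (2), the square of the first term on the right is $\kappa K'/R^2$, where

$$3K'=\sum_j\langle P_{b,j}\Xi,H_sP_{b,j}\Xi\rangle=\frac12\sum_j\langle[P_{b,j},[W,P_{b,j}]]\rangle_\Xi+\operatorname{Re}\langle P_b^2\Xi,H_s\Xi\rangle.$$

The last term is $O(L^2R^{-4})$. The double commutator is a finite sum of terms $c^-(f)c^+(f')$ with $f,f'\in\{v,k_jv,k^2v\}$.

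For each such $f$, the operator $|e_1\rangle\langle f|$ satisfies (13). For $f=k^2v$ this follows from $hv=(h_g-g\|v\|^2)v$. Applying (14) with $\theta=1$ and with $R^2$ in place of $R$, we get $\|c^\pm(\Gamma_\pm f)\Xi\|\le CLR^{-2}$. The anticommutation relations then give

$$\langle c^-(f)c^+(f')\rangle_\Xi=\langle f',\Gamma_-f\rangle+O(LR^{-2}).$$

Consequently

$$K'=\tfrac12\operatorname{Tr}\Gamma_-[k_1,[h_g,k_1]]+O(LR^{-2}).$$

In this trace the blocks that are diagonal with respect to $\Gamma_\pm$ cancel by cyclicity. Each of the two off-diagonal terms is the integral over $x>0>y$ of the squared kernel of $[h_g,k_1]$, divided by $x-y$. That integral is $K$. Hence $K'=K+O(LR^{-2})$.

Finally, $|\Pi(P-q)-\Pi(P)|\le C|q|/R$ gives $\|\Phi\|^2\ge1-CL^2/R^2$. Also $\langle P_b\rangle_\Xi=0$, so $\langle\Phi,p^2\Phi\rangle\le R^2+CL^2$. Normalizing $\Phi$ proves (9). ∎

## Appendix C: Error of the single particle-hole ansatz

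We first show that every normalized band state satisfies

$$\langle H_b+W\rangle\ge gn_0+g^2\langle\Sigma(p)\rangle-C|g|^{9/4}.\tag{C1}$$

The method is to complete a square, as in the theory of particles coupled to Bose fields [16].

Eq. (5) gives $E_\infty(g)=gn_0+O(g^2)$. Hence

$$H_b+W\ge\tfrac12H_b+\tfrac12E_\infty(2g)\ge\tfrac12H_b+gn_0-Cg^2.$$

Since $\Sigma\le0$, it suffices to prove (C1) when $\beta=\|H_b^{1/2}\Phi\|\le C|g|$.

Let $a=c^+(\mathbb 1(h>0)v)$ and $b=c^-(\mathbb 1(h<0)v)$ annihilate particles and holes. Then

$$W=gn_0+g\,(a^\dagger a-b^\dagger b+a^\dagger b^\dagger+ba).$$

Take $\sigma=|g|^{4/3}$ and $L=\ln(1/\sigma)$. Define $a_t$ and $b_t$ in the same way, with $v$ replaced by $f_t=e^{-t|h|}v_\sigma$. We have

$$\|a-a_0\|+\|b-b_0\|\le C\sigma^{1/2},\qquad \|a_0\Phi\|+\|b_0\Phi\|\le CL^{1/2}\beta.$$

With $V=\Pi\,a_0^\dagger b_0^\dagger\,\Pi$, these bounds give

$$\langle H_b+W\rangle=gn_0+\beta^2+2g\operatorname{Re}\langle V\rangle+O(|g|^{7/3}).\tag{C2}$$

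Let $X=\Pi\int_0^\infty a_t^\dagger b_t^\dagger\,dt\;\Pi$. Then $\|X\|\le\int_0^\infty\|f_t\|^2dt\le CL$ and $[H_b,X]=V$. The operator $X^\dagger$ lowers $H_b$, and $X$ raises it by at most a constant. Writing $H_b=\int_0^\infty\mathbb 1(H_b>s)\,ds$, we obtain for any $\Psi$

$$\|H_b^{1/2}X^\dagger\Psi\|\le\|X\|\,\|H_b^{1/2}\Psi\|,\qquad \|H_b^{1/2}X\Psi\|\le\|X\|\,\|(H_b+C)^{1/2}\Psi\|.$$

Now expand $\|H_b^{1/2}(1+gX)\Phi\|^2\ge0$ using $H_bX=V+XH_b$. The terms $g\langle X^\dagger\Phi,H_b\Phi\rangle$ and $g^2\langle X^\dagger X\Phi,H_b\Phi\rangle$ are $O(|g|^3L^2)$. This leaves

$$\beta^2+2g\operatorname{Re}\langle V\rangle\ge-g^2\operatorname{Re}\langle X\Phi,V\Phi\rangle-C|g|^3L^2.\tag{C3}$$

In the expression

$$\langle X\Phi,V\Phi\rangle=\int_0^\infty\langle\Phi,\,b_ta_t\,\Pi(p)\,a_0^\dagger b_0^\dagger\,\Phi\rangle\,dt,$$

move first $a_t$ and then $b_t$ to the right, using (4). Because

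$$\Pi(p)\Pi(p')\Pi(p)=\tfrac12[1+\mathbf d(p)\cdot\mathbf d(p')]\,\Pi(p),$$

the fully contracted term is $-\langle\Sigma(p)\rangle+O(\sigma L)$.

Each of the two remaining terms has an annihilator acting on $\Phi$. By Cauchy-Schwarz in its momentum, each is bounded by

$$C\beta\int_0^\infty\|f_t\|\;\big\||h|^{-1/2}f_t\big\|\,dt\le C\beta L^{1/2}\sigma^{-1/2}.$$

Their contribution to (C3) is $O(|g|^{7/3}L^{1/2})$. Together with (C2), this proves (C1).

Adding $p^2/2M=g^2p^2/2\lambda$ to (C1) gives

$$H(P)\ge gn_0+g^2e_\lambda(p)-C|g|^{9/4}.$$

For the upper bound, let $P$ minimize $e_\lambda$ and take the one-pair state $(1-gX)\Phi_0$. Its squared norm is $1+O(g^2L^2)$. Up to errors $O(|g|^3L^2)$, the bath energy is $-g^2\Sigma(P)$, the pair terms of $W$ give $2g^2\Sigma(P)$, and the kinetic energy is $g^2P^2/2\lambda$. The terms $a^\dagger a$ and $b^\dagger b$ contribute $O(|g|^3L^2)$.

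This proves (25), for the exact energy and for the ansatz. The function $e_\lambda$ is continuous and tends to infinity at large $|P|$, so the concentration statement follows from Markov's inequality. ∎

## References

[1] *Polarons in atomic gases and two-dimensional semiconductors*, arXiv:2501.09618.

[2] F. Chevy, Phys. Rev. A **74**, 063628 (2006); R. Combescot, A. Recati, C. Lobo and F. Chevy, Phys. Rev. Lett. **98**, 180402 (2007).

[3] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408 (2008).

[4] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); M. Griesemer and U. Linden, *Spectral theory of the Fermi polaron*, arXiv:1805.07229.

[5] C.-H. Wu, *Attractive polaron formed in doped nonchiral/chiral parabolic system within ladder approximation*, arXiv preprint (2019).

[6] F. G. Fumi, Philos. Mag. **46**, 1007 (1955).

[7] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

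[8] X. Chen, E. Dizer, E. Ramos Rodríguez and R. Schmidt, *Mass-gap description of heavy impurities in Fermi gases*, arXiv:2507.15957.

[9] E. Ramos Rodríguez, G. Orso and K. Van Houcke, *From mobile to static: capturing the onset of the orthogonality catastrophe in the mass-imbalanced Fermi polaron*, arXiv:2612.34543.

[10] D. Pimenov, *Polaron spectra and edge singularities for correlated flat bands*, arXiv:2401.15155.

[11] A. Abouelkomsan, K. Yang and E. J. Bergholtz, *Quantum metric induced phases in moiré materials*, arXiv:2202.10467.

[12] P. Törmä, L. Liang and S. Peotta, *Quantum metric and effective mass of a two-body bound state in a flat band*, arXiv:1810.09870.

[13] A. Srivastava and A. Imamoğlu, Phys. Rev. Lett. **115**, 166802 (2015); J. Zhou, W.-Y. Shan, W. Yao and D. Xiao, Phys. Rev. Lett. **115**, 166803 (2015).

[14] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

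[15] D. Shale and W. F. Stinespring, J. Math. Mech. **14**, 315 (1965); C. Hainzl, M. Lewin and É. Séré, Arch. Ration. Mech. Anal. **192**, 453 (2009).

[16] C. Hainzl and R. Seiringer, Adv. Theor. Math. Phys. **6**, 847 (2002).
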